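\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[linktocpage]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\sHom}{\mathscr{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
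\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Smashing tensor t-structures]{Smashing tensor t-structures on the derived category of a Noetherian scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dubey and Sahoo proved that a compactly generated tensor aisle $\U$ on a Noetherian scheme $X$ equals the aisle $\U_\phi$ attached to its graded support $\phi$. We assume only that the coaisle is closed under coproducts, and prove that $\U_\phi[\dim X]\subset\U\subset\U_\phi$. The constant is optimal on every Noetherian scheme with sufficiently large residue fields. On schemes of finite type over a countable field it can be replaced by one. For these schemes, and in dimension one, we classify all smashing tensor t-structures by a Thomason filtration together with a torsion class. This classification fails on every other scheme of finite type over a field.
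\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For a commutative Noetherian ring $R$, Neeman \cite{Nee92} showed that the compactly generated localizing subcategories of $\D(R)$ correspond to the specialization closed subsets of $\Spec R$. He also showed that compact generation need not be assumed. It follows once the subcategory is \emph{smashing}, that is, once its right orthogonal is closed under coproducts. Both results hold for tensor ideals on Noetherian schemes \cite{AJS04}.

The first result has a counterpart for t-structures. Alonso, Jerem\'ias and Saor\'in \cite{AJS10} classified the compactly generated t-structures on $\D(R)$, and Dubey and Sahoo \cite{DS} treated an arbitrary Noetherian scheme $X$. They proved that the compactly generated tensor aisles of $\D_{\mathrm{qc}}(X)$ are exactly the subcategories
\[
\U_\phi=\{E\mid \Supp H^i(E)\subset\phi(i)\text{ for all }i\},
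\]
where $\phi$ is a Thomason filtration of $X$. The filtration is recovered as the graded support of the aisle. The Noetherian hypothesis was removed by Hrbek \cite{Hrb20} for rings, and by Hrbek, Lank and Pizzirani \cite{HLP} for quasi-compact quasi-separated schemes and beyond. Herbera, Hrbek and Le Gros \cite{HHL} obtained the theorem of Dubey and Sahoo as part of a classification of semi-Bousfield classes.

The second result is false for t-structures. As Hrbek and Nakamura point out in the introduction of \cite{HN}, already $\D(\Z)$ has a proper class of smashing t-structures. They therefore used the stronger notion of a \emph{homotopically smashing} t-structure from \cite{SSV}, whose coaisle is closed under all directed homotopy colimits, and proved that it implies compact generation over Noetherian rings. This was extended to separated Noetherian schemes in \cite[Theorem 5.5]{DS}. The coaisles classified in all these works are closed under directed homotopy colimits.

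In this article we extend the theorem of Dubey and Sahoo to all smashing tensor t-structures. The graded support no longer determines the aisle, but it does so up to a uniformly bounded shift. Throughout, $c$ is a nonnegative integer.

\begin{theorem}\label{A}
Let $X$ be a Noetherian scheme, $\U$ the aisle of a smashing tensor t-structure on $\D_{\mathrm{qc}}(X)$, and $\phi$ its graded support. Then
\[
\U_\phi[n]\subset\U\subset\U_\phi
\]
in each of the following cases:
\begin{enumerate}
\item $n=\dim X<\infty$;
\item $n=c+2$, and $X$ has at most $\aleph_c$ points;
\item $n=c+1$, and $X$ is of finite type over a field of cardinality at most $\aleph_c$;
\item $n=0$, and the t-structure is homotopically smashing.
\end{enumerate}
\end{theorem}

Part (4) is the known case of \cite{HN,DS}, stated without separatedness. We include it because it comes from the same proof as (2). Our second result shows that the bound in (1) is optimal in every dimension. Recall that $\beth_0=\aleph_0$ and $\beth_{m+1}=2^{\beth_m}$.

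\begin{theorem}\label{B}
Let $x$ be a point of a Noetherian scheme $X$ with $\dim\CO_{X,x}\geq n\geq1$. If $n\geq2$, assume that $|k(x)|>\beth_{n-2}$. Then there is a smashing tensor aisle $\U$, with graded support $\phi$, such that $\U_\phi[n-1]\not\subset\U$.
\end{theorem}

Under the generalized continuum hypothesis it follows that the best constant for a $d$-dimensional scheme of finite type over a field of cardinality $\aleph_c$ is $\min(d,c+1)$. No hypothesis is needed if $d\leq2$ or $c\leq1$; see Corollary \ref{value}. When the constant is at most one we obtain a complete classification.

\begin{theorem}\label{Cl}
Let $X$ be Noetherian of dimension at most one, or of finite type over a countable field. The smashing tensor t-structures on $\D_{\mathrm{qc}}(X)$ correspond bijectively, by tilting, to the pairs $(\phi,\T)$, where $\phi$ is a Thomason filtration and $\T$ is an admissible torsion class in the heart of $\U_\phi$. This fails for every scheme of dimension at least two that is of finite type over an uncountable field. \emph{(See Definition \ref{admissible} and Theorem \ref{classification}.)}
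\end{theorem}

The bijection of \cite{DS} is the part in which $\T$ is the whole heart.

The proof in \cite{DS} restricts the t-structure to affine open subsets. A smashing t-structure need not restrict (Remark \ref{restrict}), so we argue globally. From \cite{HN} we take the method of testing a t-structure on residue fields and their injective hulls, and the d\'evissage by local cohomology. The new difficulty is that each directed colimit taken in the coaisle costs some shifts, which have to be counted. To reach the sharp constants we use discrete valuation rings in (1) and differential operators in (3).

The number $\min(d,c+1)$ is familiar from Osofsky's computation of the projective dimension of a rational function field \cite{Oso68}. For $n=2$, the phenomenon behind Theorem \ref{B} is related to the completeness results over uncountable fields of Gruson \cite{Gru73} and Thorup \cite{Tho}. For general $n$ we prove closure under coproducts by the method of Erd\H{o}s and Rado \cite{ER56}.

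Section \ref{s1} fixes notation and gives two criteria for the inclusion $\U_\phi[n]\subset\U$. Section \ref{s2} studies colimits in a smashing coaisle. The three theorems are proved in Sections \ref{s3}, \ref{s4} and \ref{s5} respectively.

\section{Preliminaries}\label{s1}

\subsection*{Convention}
The scheme $X$ is Noetherian, not necessarily separated. We write $\D(X)$ for $\D_{\mathrm{qc}}(X)\simeq\D(\mathrm{Qcoh}\,X)$ \cite[Tag 09T4]{Stacks}. It is compactly generated by the perfect complexes. Tensor products, pullbacks and pushforwards of complexes are derived, and $\sHom$ is the internal Hom of $\D(X)$. For a morphism $h\colon Y\to X$ of Noetherian schemes, $h_*$ satisfies the projection formula and has a right adjoint $h^\times$ (see \cite{Lip09}). Hence $h_*h^\times\cong\sHom(h_*\CO_Y,-)$.

Diagrams are homotopy coherent and colimits are homotopy colimits. A directed diagram is thus represented by a direct system of complexes, and its colimit by the ordinary colimit.

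\subsection{Tensor t-structures and graded supports}

We describe a t-structure by its aisle $\U$ and its coaisle $\V=\U^\perp$. Then $\U={}^\perp\V$, $\V[n]=(\U[n])^\perp$ and $\V\subset\V[1]$. Both classes are closed under extensions and summands, and $\U$ is closed under colimits. The smallest subcategory of $\D(X)$ that contains a given set of objects and is closed under extensions, positive shifts and coproducts is an aisle \cite[Proposition 3.2]{AJS03}.

An aisle is a \emph{tensor aisle} if $\D^{\leq0}(X)\otimes\U\subset\U$. By adjunction this is equivalent to
\begin{equation}\label{hom}
\sHom(C,\V)\subset\V\qquad\text{for all }C\in\D^{\leq0}(X).
\end{equation}
On an affine scheme every aisle is a tensor aisle. We call $\U$ \emph{smashing} if $\V$ is closed under coproducts, and \emph{homotopically smashing} if $\V$ is closed under directed colimits. Compactly generated aisles have both properties.

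A \emph{Thomason filtration} is a decreasing family $(\phi(i))_{i\in\Z}$ of specialization closed subsets of $X$. The \emph{graded support} of an aisle $\U$ is given by
\[
\phi(i)=\{x\in X\mid H^i(E)_x\neq0\text{ for some }E\in\U\}.
\]
It is always a Thomason filtration, and $\U\subset\U_\phi$.

\begin{theorem}[{\cite[Theorem 4.11]{DS}}]\label{DS}
For every Thomason filtration $\phi$, the subcategory $\U_\phi$ is a compactly generated tensor aisle with graded support $\phi$. Every compactly generated tensor aisle has this form.
\end{theorem}

\begin{definition}
Let $\U$ be a tensor aisle with graded support $\phi$. Its \emph{defect} $\delta(\U)$ is the least $n\geq0$ with $\U_\phi[n]\subset\U$, or $\infty$ if there is none. We let $\delta(X)$ be the supremum of the defects of the smashing tensor aisles of $\D(X)$.
\end{definition}

No other filtration gives a better constant. Indeed, if $\U_\psi[n]\subset\U\subset\U_\psi$, then $\phi(i)\subset\psi(i)$ for all $i$, and so $\delta(\U)\leq n$.

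\subsection{Local cohomology}

For $x\in X$ let $g_x\colon\Spec\CO_{X,x}\to X$ be the canonical morphism. The functor $g_{x*}$ is fully faithful. We write $\m$ for the maximal ideal of the local ring under discussion, and put $\Gamma_xE=g_{x*}\RG_\m(E_x)$. The residue field $k(x)$ and its injective hull $I(x)$ are regarded as objects of $\D(X)$ through $g_{x*}$. The next two lemmas are standard; compare \cite[\S2]{HN}.

\begin{lemma}\label{devissage}
Let $\C\subset\D(X)$ contain $0$ and be closed under extensions and directed colimits. If $\Gamma_xE\in\C$ for all $x$, then $E\in\C$.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a maximal specialization closed subset $Y$ such that the local cohomology $\RG_YE$ lies in $\C$. If $Y\neq X$, choose $x\notin Y$ with minimal closure. Then $Y'=Y\cup\{x\}$ is specialization closed, and the triangle $\RG_YE\to\RG_{Y'}E\to\Gamma_xE$ contradicts maximality.
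\end{proof}

\begin{lemma}\label{torsion}
Let $R$ be a Noetherian local ring, and let $\C\subset\D(R)$ be closed under extensions, positive shifts and coproducts. If $R/\m\in\C$, then $\C$ contains every $T\in\D^{\leq0}(R)$ with $\m$-power torsion cohomology.
\end{lemma}

\begin{proof}
A torsion module is the union of its submodules killed by $\m^r$, and each of these is a finite extension of vector spaces over $R/\m$. This settles the case of bounded $T$. In particular $\RG_\m R[e]\in\C$, where $e=\dim R$. As $\C$ is closed under tensoring with $\D^{\leq0}(R)$, it contains
\[
\RG_\m R[e]\otimes(\tau^{\leq-e}T)[-e]\cong\tau^{\leq-e}T.
\]
It also contains the bounded complex $\tau^{>-e}T$, and hence $T$.
\end{proof}

\begin{proposition}\label{criteria}
Let $\U$ be a tensor aisle, $\phi$ a Thomason filtration and $n\geq0$. Each of the following conditions implies $\U_\phi[n]\subset\U$:
\begin{itemize}
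\item[(a)] $\CO_Z[n-i]\in\U$ for all $i$ and all integral closed subschemes $Z\subset\phi(i)$;
\item[(b)] $\Hom(k(x)[n-i],g_{x*}M_x)=0$ for all $i$, all $x\in\phi(i)$ and all $M\in\V$.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem \ref{DS} it suffices to show that $P[n]\in\U$ for every perfect $P\in\U_\phi$.

Assume (a). Each coherent sheaf $H^i(P)$ has a finite filtration whose quotients $F$ are $\CO_Z$-modules for integral closed subschemes $Z\subset\phi(i)$ \cite[Tag 01YF]{Stacks}. Such an $F$ is a retract of $F\otimes\CO_Z$, so $F[n-i]\in\U$. Since $P$ is bounded, $P[n]\in\U$.

Assume (b), and let $M\in\V$ and $x\in\phi(i)$. As $\phi$ is decreasing, there is no nonzero map to $M_x$ from $k(x)[n-i+r]$ for any $r\geq0$. By Lemma \ref{torsion} there is none from a torsion complex in $\D^{\leq i-n}$. Hence $\RG_\m M_x\in\D^{>i-n}$. Now for any point $x$, either $P_x=0$ or the top cohomology of $P_x$ is in a degree $i$ with $x\in\phi(i)$. Therefore
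\[
\Hom(P[n],\Gamma_xM)=\Hom(P_x[n],\RG_\m M_x)=0.
\]
Since $P$ is compact, Lemma \ref{devissage} gives $\Hom(P[n],M)=0$.
\end{proof}

\section{Smashing tensor t-structures}\label{s2}

In this section and the next, $\U$ is a smashing tensor aisle of $\D(X)$ with coaisle $\V$ and graded support $\phi$. The affine case of the first lemma is in \cite[\S2]{HN}.

\begin{lemma}\label{test}
Let $x\in X$ and $i\in\Z$.
\begin{enumerate}
\item The object $k(x)[-i]$ lies in $\U$ or in $\V$.
\item We have $I(x)[-i]\in\V$ if and only if $x\notin\phi(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k(x)[-i]\notin\V$, then the derived fibre at $x$ of some $E\in\U$ has nonzero cohomology in degree $i$. So $k(x)[-i]$ is a summand of $E\otimes k(x)\in\U$. Part (2) follows from the isomorphism $\Hom(E,I(x)[-i])\cong\Hom_{\CO_{X,x}}(H^i(E)_x,I(x))$.
\end{proof}

\begin{lemma}\label{colimit}
The colimit of a diagram in $\V$ indexed by a directed set $\Sigma$ of cardinality at most $\aleph_c$ lies in $\V[c+1]$.
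\end{lemma}

\begin{proof}
The constant functor $\Z\colon\Sigma^{\mathrm{op}}\to\mathrm{Ab}$ has a projective resolution $P_\bullet$ of length at most $c+1$; see \cite{Mit73}. Represent the diagram by a direct system $M=(M_\alpha)$ of complexes. Each $P_r$ is a summand of a coproduct of representable functors. So $P_r\otimes_\Sigma M$ is a summand of a coproduct of objects $M_\alpha$, and lies in $\V$.

In each degree of $M$, the complex $P_\bullet\otimes_\Sigma M$ computes the left derived functors of the colimit. Directed colimits of sheaves are exact, so the total complex is quasi-isomorphic to $\colim M$. It is a finite extension of the objects $(P_r\otimes_\Sigma M)[r]$ for $0\leq r\leq c+1$, all of which lie in $\V[c+1]$.
\end{proof}

\begin{lemma}\label{residue}
If $x\in\phi(i)$, then $k(x)[1-i]\in\U$. If moreover $\dim\CO_{X,x}=0$ or $\U$ is homotopically smashing, then $k(x)[-i]\in\U$.
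\end{lemma}

\begin{proof}
The module $I(x)$ is the union of a sequence of submodules of finite length. If $k(x)[1-i]\in\V$, then $I(x)[1-i]\in\V[1]$ by Lemma \ref{colimit}, contrary to Lemma \ref{test}(2). Under either additional hypothesis, $k(x)[-i]\in\V$ would give $I(x)[-i]\in\V$ directly. Both assertions now follow from Lemma \ref{test}(1).
\end{proof}

\begin{lemma}\label{stalk}
For each $x\in X$ there is a directed set of coherent ideals $\J$, of cardinality at most $\max(|X|,\aleph_0)$, and a natural isomorphism
\[
\colim_{\J}\sHom(\J,N)\cong g_{x*}N_x\qquad(N\in\D(X)).
\]
\end{lemma}

\begin{proof}
Take the powers of the ideals of the reduced closed subschemes not containing $x$, ordered by reverse inclusion. A closed subset is determined by its finitely many generic points, which gives the bound. Since $\J_x=\CO_{X,x}$, there are compatible maps
\[
\sHom(\J,N)\to\sHom(\J,g_{x*}N_x)\cong g_{x*}N_x.
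\]
Apply $\Hom(P,-)$, with $P$ perfect, to the induced map from the colimit. With $N'=P^\vee\otimes N$ we obtain the map $\colim_\J\Hom(\J,N')\to H^0(N')_x$. Represent $N'$ by a K-injective complex of quasi-coherent sheaves. For each of its terms $F$, Deligne's formula \cite[Tag 01YB]{Stacks} gives $\colim_\J\Hom(\J,F)=F_x$. So the map is bijective.
\end{proof}

\begin{remark}\label{restrict}
Localization does not in general preserve $\V$. Over $\Z_{(p)}$, the complexes $M\in\D^{\geq0}$ with $\Hom(\mathbb Q,H^0M)=0$ form a coaisle closed under coproducts. It contains $\Z_{(p)}$, while its aisle contains $\mathbb Q$. These two objects have the same restriction to the open point.
\end{remark}

\section{Upper bounds for the defect}\label{s3}

\subsection{The bound by the dimension}

Lemmas \ref{devissage}, \ref{torsion} and \ref{residue} already give the bound $\dim X+1$. The next two lemmas remove the extra shift.

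\begin{lemma}\label{dvr}
Suppose that $k(x)\in\U$. Let $W$ be a discrete valuation ring with fraction field $L$, and let $h\colon\Spec W\to X$ send the generic point to $x$. Then $h_*(L/W)\in\U$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer and $y$ the image of the closed point. Then $y\in\phi(0)$, so $k(y)[1]\in\U$ by Lemma \ref{residue}. Hence $h_*L$ and $h_*(W/\pi)[1]$ lie in $\U$.

Let $M\in\V$ and $N=h^\times M$. As $W$ is hereditary, $H^{-1}(N)[1]$ is a summand of $N$. We have
\[
\Hom((W/\pi)[1],N)=\Hom(h_*(W/\pi)[1],M)=0,
\]
so $H^{-1}(N)$ is torsion-free.

Every open subset of $\Spec W$ is affine, so $h$ is affine and $h_*W\in\D^{\leq0}(X)$. Thus $h_*N=\sHom(h_*W,M)$ lies in $\V$ by \eqref{hom}. The complex $L\otimes N$ is a sequential colimit of copies of $N$, so $h_*(L\otimes N)\in\V[1]$ by Lemma \ref{colimit}. Passing to a summand, we get $h_*(L\otimes H^{-1}(N))\in\V$. This object is a coproduct of copies of $h_*L\in\U$, so it is zero.

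It follows that $\Hom(h_*W[1],M)=H^{-1}(N)=0$ for all $M\in\V$, that is, $h_*W[1]\in\U$. The triangle $L\to L/W\to W[1]$ finishes the proof.
\end{proof}

\begin{lemma}\label{divisible}
Suppose that $k(x)\in\U$. Let $Z$ be the reduced closure of $x$, let $y\in Z\setminus\{x\}$, and put $S=\CO_{Z,y}$. If $H$ is an Artinian $S$-module with $sH=H$ for all nonzero $s\in S$, then $g_{y*}H\in\U$.
\end{lemma}

\begin{proof}
Let $\C$ be the class of $\m$-power torsion $S$-modules $T$ with $g_{y*}T\in\U$. It is closed under coproducts and extensions. By Lemmas \ref{residue} and \ref{torsion} we have $g_{y*}T[1]\in\U$ for every $\m$-power torsion module $T$, so $\C$ is also closed under quotients. After dividing $H$ by its largest submodule in $\C$, we may assume that $\Hom(\C,H)=0$. We must then show that $H=0$.

Suppose not. Let $(-)^\vee$ denote Matlis duality over the completion $\widehat S$. Then $Q=H^\vee$ is a nonzero finitely generated $\widehat S$-module on which every nonzero $s\in S$ acts injectively. An associated prime $\p$ of $Q$ therefore satisfies $\p\cap S=0$, and in particular is not maximal. Choose a discrete valuation ring $W$ that dominates $\widehat S/\p$ and has the same fraction field $L$ \cite[Tag 00PH]{Stacks}. The map $S\to W$ is injective and local, so $L/W\in\C$ by Lemma \ref{dvr}.

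The finitely generated $W$-module $Q\otimes_{\widehat S}W$ has positive rank, so $Q\otimes_{\widehat S}L/W\neq0$ (these tensor products are underived). Hence
\[
\Hom_{\widehat S}(L/W,H)\cong(Q\otimes_{\widehat S}L/W)^\vee\neq0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Put $d=\dim X$. We verify Proposition \ref{criteria}(a) for $n=d$. After shifting $\U$ we may assume that $i=0$. Let $Z\subset\phi(0)$ be integral with generic point $x$. By Lemma \ref{devissage} it suffices to show that $\Gamma_y\CO_Z[d]\in\U$ for each $y\in Z$.

Put $S=\CO_{Z,y}$. Since $k(y)[1]\in\U$, Lemma \ref{torsion} gives $g_{y*}(\tau^{<d}\RG_\m S)[d]\in\U$. It remains to show that $g_{y*}H\in\U$ for $H=H^d_\m(S)$.

If $H\neq0$, then $\dim S=d$. This forces $\dim\CO_{X,x}=0$, so $k(x)\in\U$ by Lemma \ref{residue}. If $d=0$, then $H=k(x)$ and we are done. If $d>0$, then $y\neq x$ and $H$ is Artinian. Moreover $sH=H$ for $s\neq0$, because $H^d_\m(S/s)=0$. So Lemma \ref{divisible} applies.
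\end{proof}

\subsection{The bounds by the cardinality}

\begin{proof}[Proof of Theorem \ref{A}(2) and (4)]
Let $M\in\V$ and $x\in\phi(i)$. In case (2), Lemma \ref{stalk}, \eqref{hom} and Lemma \ref{colimit} give $g_{x*}M_x\in\V[c+1]$, while $k(x)[c+2-i]\in\U[c+1]$ by Lemma \ref{residue}. In case (4) we get in the same way $g_{x*}M_x\in\V$ and $k(x)[-i]\in\U$. In both cases Proposition \ref{criteria}(b) applies.
\end{proof}

This proof uses two colimits, one to localize at $x$ and one to build $I(x)$ from $k(x)$. Over a field they can be merged.

\begin{lemma}\label{diff}
Let $X$ be of finite type over a field $k$ with $|k|\leq\aleph_c$. Let $N\in\V\cap\D^{\geq j}(X)$, and let $x$ be an associated point of $H^j(N)$. Then $I(x)[-j]\in\V[c+1]$.
\end{lemma}

\begin{proof}
Let $X_r$ be the $r$-th infinitesimal neighbourhood of the diagonal of $X\times_kX$. Let $\iota\colon X\to X_r$ be the inclusion and $a,b\colon X_r\to X$ the projections, which are finite homeomorphisms. The objects $N_r=a_*b^\times N$ form a direct system, through the counits of the closed immersions $X_r\subset X_{r+1}$.

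The sheaf $\CO_{X_r}$ has a finite filtration with quotients $\iota_*F$, where $F$ is coherent on $X$. Since $a\iota=b\iota=\mathrm{id}$, we have
\[
a_*\sHom(\iota_*F,b^\times N)\cong a_*\iota_*\sHom(F,\iota^\times b^\times N)\cong\sHom(F,N).
\]
Hence $N_r\in\V\cap\D^{\geq j}(X)$. Put $L=\colim_r(N_r)_x\in\D^{\geq j}(\CO_{X,x})$. As $|X|\leq\aleph_c$, Lemmas \ref{stalk} and \ref{colimit} give
\[
g_{x*}L\cong\colim_{(r,\J)}\sHom(\J,N_r)\in\V[c+1].
\]

It remains to show that $I(x)[-j]$ is a summand of $L$. Let $\Spec R$ be an affine neighbourhood of $x$. Let $P_r$ be the quotient of $R\otimes_kR$ by the $(r+1)$-st power of the ideal of the diagonal. Since $b$ is finite and $N\in\D^{\geq j}$, we have
\[
H^j(N_r)_x=\Hom_R(P_r,H^j(N)_x).
\]
Here the homomorphisms are linear for the second factor, and $R$ acts on the result through the first.

Put $K=k(x)$, $R_K=R\otimes_kK$ and $\mathfrak n=\ker(R_K\to K)$. An embedding $K\subset H^j(N)_x$ shows that $H^j(L)$ contains
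\[
\colim_r\Hom_R(P_r,K)=\colim_r\Hom_K(R_K/\mathfrak n^{r+1},K).
\]
This is the injective hull of $K=R_K/\mathfrak n$ over $R_K$. It is injective over $R$ because $R_K$ is flat over $R$, so it contains $I(x)$. We obtain a map $I(x)[-j]\to L$ that is injective on $H^j$. It splits because $I(x)$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3)]
We verify Proposition \ref{criteria}(a) for $n=c+1$. Let $Z\subset\phi(i)$ be integral and let $M\in\V$. The object $N=\sHom(\CO_Z,M)$ lies in $\V$ and is supported on $Z$. With $d=\dim X$, part (1) gives $C\otimes\CO_Z\in\U$ for all $C\in\D^{\leq i-d}(X)$. So $N$ is bounded below.

If $N\neq0$, let $j$ be the least degree with $H^j(N)\neq0$, and let $x$ be an associated point of this sheaf. Then $x\in Z\subset\phi(i)$, while $x\notin\phi(j+n)$ by Lemmas \ref{diff} and \ref{test}(2). Hence $j>i-n$. In any case $N\in\D^{>i-n}(X)$, and
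\[
\Hom(\CO_Z[n-i],M)=\Hom(\CO_X[n-i],N)=0.\qedhere
\]
\end{proof}

\section{A class of smashing t-structures with large defect}\label{s4}

\subsection{A combinatorial lemma}

Put $\kappa_{-1}=0$, $\kappa_0=\aleph_0$, and $\kappa_m=\beth_{m-1}^+$ for $m\geq1$. These cardinals increase strictly, and $\kappa_m$ is regular for $m\geq0$.

\begin{definition}
Let $m\geq0$ and let $A$ be a well-ordered set of type $\kappa_m$. A \emph{frame} in $A$ is a subset $H$ of order type $\kappa_{m-1}$. For $-1\leq i\leq m-1$, let $H_i$ be the initial segment of $H$ of type $\kappa_i$. We put
\[
\Delta(H)=\{\sigma\subset A\mid |\sigma\setminus H_{i-1}|\leq m-i\text{ for }0\leq i\leq m\}.
\]
\end{definition}

The family $\Delta(H)$ is closed under subsets. Its members with $m$ elements are the sets $\{a_0<\dots<a_{m-1}\}$ with $a_i\in H_i$ for all $i$. Every other member can be enlarged to one of these by adding elements of $H_0$.

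\begin{lemma}\label{ramsey}
Suppose that each $m$-element subset $\sigma\subset A$ is assigned a finite subset $e(\sigma)$ of a set $\Lambda$. For a frame $H$, let $e[H]$ be the union of the sets $e(\sigma)$ over the $m$-element members of $\Delta(H)$. Let $\mathfrak F$ be a family of subsets of $\Lambda$, closed under supersets and finite intersections, which contains every $e[H]$. Then $\mathfrak F$ contains a finite set.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ take $e(\emptyset)$. Let $m\geq1$, and fix a frame $H^\circ$. Replacing every $e(\sigma)$ by $e(\sigma)\cap e[H^\circ]$ preserves the hypothesis. We may thus assume that $e$ takes at most $\kappa_{m-1}$ values.

We claim that there are a subset $A'\subset A$ of type $\kappa_{m-1}$ and a function $e'$ on its $(m-1)$-element subsets such that
\begin{equation}\label{end}
e(\sigma)=e'(\sigma\setminus\{\max\sigma\})\qquad\text{for all $m$-element subsets }\sigma\subset A'.
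\end{equation}
For $m=1$ this is the pigeonhole principle. For $m\geq2$ it is the usual argument of Erd\H{o}s and Rado, which we recall.

Put $\lambda=\beth_{m-2}$. Identify $A$ with $(2^\lambda)^+$, and note that $\kappa_{m-1}=\lambda^+\leq2^\lambda$. If $S\subset A$ has at most $\lambda$ elements and $b$ lies above $S$, call the function $\rho\mapsto e(\rho\cup\{b\})$ on the $(m-1)$-element subsets of $S$ the pattern of $b$ over $S$. Below a given $\alpha\in A$ there are at most $2^\lambda$ such sets $S$, and over each there are at most $2^\lambda$ patterns. Hence all of these patterns occur below some $\alpha'>\alpha$. Iterate $\alpha\mapsto\alpha'$ for $\lambda^+$ steps, and let $\beta\in A$ be the supremum. We can then choose recursively an increasing sequence $(a_\xi)_{\xi<\lambda^+}$ below $\beta$ such that $a_\xi$ and $\beta$ have the same pattern over $\{a_\eta\mid\eta<\xi\}$. Take $A'=\{a_\xi\}$ and $e'(\rho)=e(\rho\cup\{\beta\})$. This proves the claim.

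Let $H'$ be a frame in $A'$. Let $H$ consist of $H'$ and all elements of $A'$ above $H'$. Since $\kappa_{m-1}$ is regular, $H$ is a frame in $A$, and $H_{m-2}=H'$. By \eqref{end} we have $e[H]\subset e'[H']$, so $e'[H']\in\mathfrak F$. The induction hypothesis now applies to $e'$.
\end{proof}

\subsection{The construction}

Let $R$ be a commutative ring, let $n\geq1$, and let $(\ell_a)_{a\in\Omega}$ be a family of elements of $R$ with $|\Omega|=\kappa_{n-1}$. For $a\in\Omega$ consider the complex
\[
F_a=\big(Rw_a\longrightarrow R\oplus Rv_a\big),\qquad w_a\mapsto(-1,\ell_av_a),
\]
in degrees $-1$ and $0$. It is quasi-isomorphic to $R$, in such a way that the inclusion of the subcomplex $R\subset F_a$ becomes multiplication by $\ell_a$. The quotient $F_a/R$ is the Koszul complex of $\ell_a$.

For a finite subset $\sigma\subset\Omega$ put $F_\sigma=\bigotimes_{a\in\sigma}F_a$ and $K_\sigma=\bigotimes_{a\in\sigma}(F_a/R)$. For any $A\subset\Omega$, let $F_A$ be the union of the $F_\sigma$ over the finite subsets $\sigma\subset A$. This is a complex of free modules in degrees $\leq0$, and
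\begin{equation}\label{flat}
F_A\simeq\colim_{\sigma\subset A}R,\qquad\text{with transition maps }\prod_{a\in\sigma'\setminus\sigma}\ell_a\text{ for }\sigma\subset\sigma'.
\end{equation}
As a graded module, $F_A=\bigoplus_\sigma K_\sigma$. If $\Delta$ is a family of finite subsets of $A$ that is closed under subsets, then $F(\Delta)=\bigoplus_{\sigma\in\Delta}K_\sigma$ is a subcomplex.

\begin{definition}
For $0\leq j\leq n$, a \emph{test complex of level $j$} is a complex $K_B\otimes F_A$, where $A,B\subset\Omega$ are disjoint, $|B|=n-j$ and $|A|=\kappa_{j-1}$. We put
\[
\V_R=\{M\in\D(R)\mid\RHom(G,M)\in\D^{\geq n}\text{ for all test complexes }G\}.
\]
\end{definition}

Thus $\V_R$ is the coaisle of the aisle $\U_R$ generated by the objects $G[1-n]$.

\begin{proposition}\label{smashing}
The coaisle $\V_R$ is closed under coproducts.
\end{proposition}

\begin{proof}
Let $N=\bigoplus_{\lambda\in\Lambda}M_\lambda$ with $M_\lambda\in\V_R$. Let $\C$ be the class of complexes $G$ with $\RHom(G,N)\in\D^{\geq n}$. It is closed under extensions, colimits and tensoring with $\D^{\leq0}(R)$. We show by induction on the level that $\C$ contains all test complexes. Those of level $0$ are perfect, so they lie in $\C$. Let $G=K_B\otimes F_A$ have level $m+1$, and well-order $A$ in type $\kappa_m$.

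\smallskip
\emph{Step 1. For every frame $H$ in $A$, the complex $K_B\otimes(F_A/F(\Delta(H)))$ lies in $\C$.}

Write $\Delta=\Delta(H)$. For this step only, change the well-order of $A$ so that $H$, with its given order, is an initial segment. For a finite subset $\sigma\notin\Delta$ of $A$, define its \emph{head} to be the smallest final segment of $\sigma$ that is not in $\Delta$. If $\tau$ is a head, put $A_\tau=\{a\in A\mid a<\min\tau\}$. The sets with head $\tau$ are exactly the sets $\tau\cup\rho$ with $\rho\subset A_\tau$ finite.

Well-order the finite subsets of $A$ by declaring $\sigma<\sigma'$ if the largest element of their symmetric difference belongs to $\sigma'$. Subsets precede supersets, and the sets with head $\tau$ form an interval beginning with $\tau$. If we adjoin these intervals to $\Delta$ one after another, every family that we obtain is therefore closed under subsets. This gives a continuous well-ordered filtration of $K_B\otimes(F_A/F(\Delta))$ by subcomplexes, with successive quotients $K_{B\cup\tau}\otimes F_{A_\tau}$. It suffices to show that these quotients lie in $\C$.

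We have $\tau\notin\Delta$ and $\tau\setminus\{\min\tau\}\in\Delta$. So for some $0\leq i\leq m$ we have $|\tau\setminus H_{i-1}|=m-i+1$ and $\min\tau\notin H_{i-1}$. Since $H_{i-1}$ is an initial segment of $A$, it follows that $H_{i-1}\subset A_\tau$ and $|\tau|=m-i+1$. Thus $|B\cup\tau|=n-i$, and
\[
K_{B\cup\tau}\otimes F_{A_\tau}\cong\big(K_{B\cup\tau}\otimes F_{H_{i-1}}\big)\otimes F_{A_\tau\setminus H_{i-1}}.
\]
The first factor is a test complex of level $i\leq m$, and the second lies in $\D^{\leq0}(R)$. So the product lies in $\C$.

\smallskip
\emph{Step 2. The complex $G$ lies in $\C$.}

Since $G$ is K-projective, we must show that every chain map $z\colon G\to N[s]$ with $s<n$ is null-homotopic. Let $\mathfrak F$ be the family of subsets $\Lambda'\subset\Lambda$ such that the projection of $z$ to $\bigoplus_{\lambda\notin\Lambda'}M_\lambda[s]$ is null-homotopic. It is closed under supersets and finite intersections.

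For an $m$-element subset $\sigma\subset A$, let $e(\sigma)$ be the set of $\lambda$ such that the component $z_\lambda$ is nonzero on the subcomplex $K_B\otimes F_\sigma$. This subcomplex is finitely generated, so $e(\sigma)$ is finite.

Let $H$ be a frame. The complex $F(\Delta(H))$ is the sum of the $F_\sigma$ over the $m$-element members of $\Delta(H)$. So the projection of $z$ away from $e[H]$ vanishes on $K_B\otimes F(\Delta(H))$, and factors through the complex of Step 1. Its target is a summand of $N[s]$, so it is null-homotopic. Thus $e[H]\in\mathfrak F$.

By Lemma \ref{ramsey}, $\mathfrak F$ contains a finite set $\Lambda'$. The finitely many components $z_\lambda$ with $\lambda\in\Lambda'$ are null-homotopic because $M_\lambda\in\V_R$. Hence so is $z$.
\end{proof}

\subsection{Optimality of the bounds}

\begin{proof}[Proof of Theorem \ref{B}]
Put $R=\CO_{X,x}$ and $e=\dim R\geq n$, and let $t_1,\dots,t_e$ be a system of parameters. Fix a set $\Omega$ of cardinality $\kappa_{n-1}$. If $n=1$, put $\ell_a=t_1$ for all $a\in\Omega$. If $n\geq2$, choose elements $u_a\in R$ with distinct residues, and put
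\[
\ell_a=t_1+u_at_2+\dots+u_a^{e-1}t_e.
\]
By the Vandermonde determinant, any $e$ of these generate $(t_1,\dots,t_e)$. In both cases, any $n$ members of the family form part of a system of parameters. Let $\U_R$ and $\V_R$ be the associated aisle and coaisle.

Consider $M=\RHom_R(\RG_\m R,I(x))[-e]$. For every $G\in\D(R)$ we have
\begin{equation}\label{dual}
\Hom(G,M[s])\cong\Hom_R(H^{e-s}_\m(G),I(x)).
\end{equation}
If $A$ is infinite, then $\RG_\m F_A=0$ by \eqref{flat}, since all $\ell_a$ lie in $\m$. So \eqref{dual} vanishes for all $s$ when $G$ is a test complex of positive level. A test complex $K_B$ of level $0$ lies in $\D^{\leq0}$ and has support of dimension $e-n$. For it, \eqref{dual} vanishes when $s<n$, by Grothendieck's vanishing theorem. Hence $M\in\V_R$.

Choose a prime $\p$ with $\dim R/\p=e$. Then $H^e_\m(R/\p)\neq0$, so $\Hom(R/\p,M)\neq0$ and $R/\p\notin\U_R$. On the other hand, no $\ell_a$ lies in $\p$. So the object $F_\Omega[1-n]\in\U_R$ has nonzero cohomology at $\p$ in degree $n-1$.

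We now pass to $X$. Put $\U=\{E\in\D(X)\mid E_x\in\U_R\}$ and $\V=g_{x*}\V_R$. These classes are orthogonal by adjunction. If $E_x\to E'$ is the truncation to $\V_R$, then the fibre of $E\to g_{x*}E'$ lies in $\U$. So $\U$ is an aisle with coaisle $\V$. It is a tensor aisle because $\U_R$ is. It is smashing by Proposition \ref{smashing}, since $g_{x*}$ preserves coproducts.

Let $\phi$ be its graded support, and let $Z\subset X$ be the reduced closure of $\p$. The object $g_{x*}F_\Omega[1-n]\in\U$ shows that $Z\subset\phi(n-1)$, so $\CO_Z\in\U_\phi[n-1]$. But $\CO_Z\notin\U$, because its stalk at $x$ is $R/\p$.
\end{proof}

\begin{corollary}\label{value}
Let $X$ be a nonempty Noetherian scheme of dimension $d\leq\infty$.
\begin{enumerate}
\item If $d\leq1$, or if all residue fields of $X$ have cardinality at least $\beth_\omega$, then $\delta(X)=d$.
\item Let $X$ be of finite type over a field of cardinality $\aleph_c$, where finite fields are counted under $c=0$. If $d\leq2$, or $c\leq1$, or the generalized continuum hypothesis holds, then $\delta(X)=\min(d,c+1)$.
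\end{enumerate}
\end{corollary}

\begin{proof}
The upper bounds come from Theorem \ref{A} and the lower bounds from Theorem \ref{B}. For (2), put $n=\min(d,c+1)$. If $n\geq2$, each of the three hypotheses gives $\beth_{n-2}=\aleph_{n-2}<\aleph_c$.
\end{proof}

\section{The classification theorem}\label{s5}

For a Thomason filtration $\phi$, let $\V_\phi$ be the coaisle of $\U_\phi$, let $\mathcal H_\phi=\U_\phi\cap\V_\phi[1]$ be the heart, and let $H^0_\phi\colon\D(X)\to\mathcal H_\phi$ be the cohomology functor. Since $\U_\phi$ is compactly generated, $H^0_\phi$ preserves coproducts and $\mathcal H_\phi$ is a Grothendieck category \cite{SS}.

We use the tilting of Happel, Reiten and Smal\o\ \cite{HRS}, in the form of \cite[Lemma 1.1.2]{Pol07}. The assignment
\[
\T\longmapsto\U_{\phi,\T}=\{E\in\U_\phi\mid H^0_\phi(E)\in\T\}
\]
is a bijection from the torsion classes of $\mathcal H_\phi$ to the aisles $\U$ with $\U_\phi[1]\subset\U\subset\U_\phi$. The coaisle of $\U_{\phi,\T}$ consists of the objects $M\in\V_\phi[1]$ such that $H^0_\phi(M)$ is torsion-free with respect to $\T$.

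\begin{definition}\label{admissible}
A torsion class $\T\subset\mathcal H_\phi$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $H^0_\phi(C\otimes T)\in\T$ for all $C\in\D^{\leq0}(X)$ and $T\in\T$;
\item[(b)] for every $i$ and every $x\in\phi(i)\setminus\phi(i+1)$, there is $T\in\T$ with $H^i(T)_x\neq0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{tilt}
The aisle $\U_{\phi,\T}$ is smashing for every torsion class $\T$. It is a tensor aisle if and only if \emph{(a)} holds, and it has graded support $\phi$ if and only if \emph{(b)} holds.
\end{lemma}

\begin{proof}
In a Grothendieck category a coproduct embeds in the corresponding product, so torsion-free classes are closed under coproducts. The first assertion now follows from the description of the coaisle.

Every $E\in\U_\phi$ lies in a triangle $E'\to E\to H^0_\phi(E)$ with $E'\in\U_\phi[1]$. For $C\in\D^{\leq0}(X)$ we have $C\otimes E'\in\U_\phi[1]$, and hence $H^0_\phi(C\otimes E)\cong H^0_\phi(C\otimes H^0_\phi(E))$. This gives the second assertion.

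The graded support $\psi$ of $\U_{\phi,\T}$ satisfies $\phi(i+1)\subset\psi(i)\subset\phi(i)$, by Theorem \ref{DS}. If $x\notin\phi(i+1)$, then $E'_x\in\D^{<i}$, so $H^i(E)_x\cong H^i(H^0_\phi(E))_x$. This gives the third assertion.
\end{proof}

In particular, condition (a) is automatic when $X$ is affine.

\begin{theorem}\label{classification}
Let $X$ be a Noetherian scheme. The map $(\phi,\T)\mapsto\U_{\phi,\T}$ is an injection from the pairs consisting of a Thomason filtration $\phi$ and an admissible torsion class $\T\subset\mathcal H_\phi$ to the smashing tensor aisles of $\D(X)$. The aisle $\U_{\phi,\T}$ is compactly generated if and only if $\T=\mathcal H_\phi$. Moreover:
\begin{enumerate}
\item the map is bijective if $\dim X\leq1$;
\item if $X$ is of finite type over a field $k$, the map is bijective if and only if $\dim X\leq1$ or $k$ is countable.
\end{enumerate}
\end{theorem}

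\begin{proof}
By Lemma \ref{tilt} the map is well defined and $\phi$ is the graded support of $\U_{\phi,\T}$. Since $\T=\U_{\phi,\T}\cap\mathcal H_\phi$, the map is injective. The statement on compact generation follows from Theorem \ref{DS}.

By the tilting bijection and Lemma \ref{tilt}, the image consists exactly of the tensor aisles of defect at most one. So the map is bijective if and only if $\delta(X)\leq1$. This inequality holds in the stated cases by Theorem \ref{A}(1) and (3). If $\dim X\geq2$ and $k$ is uncountable, then $\delta(X)\geq2$ by Theorem \ref{B}.
\end{proof}

\begin{remark}
Let $\U$ be a smashing tensor aisle generated by a set of objects, and let $\U_j$ be the aisle generated by $\U$ and $\U_\phi[j]$. Then $\U_0=\U_\phi$ and $\U_j[1]\subset\U_{j+1}\subset\U_j$. If $d=\dim X$ is finite, then $\U_d=\U$ by Theorem \ref{A}. So $\U$ is reached from a compactly generated aisle by $d$ successive tilts.
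\end{remark}

\begin{remark}
Two questions about the cardinality bounds are not settled here. We do not know whether Corollary \ref{value}(2) holds for $d\geq3$ and $c\geq2$ without any assumption on cardinal arithmetic. We also do not know whether $c+2$ can be replaced by $c+1$ in Theorem \ref{A}(2). For a scheme of finite type over $\Z$ of dimension at least two, our results give only $\delta(X)\in\{1,2\}$.
\end{remark}

\end{document}
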